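# Healing of Damage in the SK Spherical Spin Glass

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two replicas of the spherical SK model that follow Langevin dynamics with the same thermal noise. Earlier work took the number of spins $N$ to infinity first and found that damage persists below $T_c=1$. We prove that every finite sample heals: for every symmetric coupling matrix and every $T>0$ the replicas merge almost surely, at an exponential rate of at least $T/N$. For Gaussian couplings the rate tends to $(T-1)^2/T$ when $T\ge1$. For $T<1$ it equals the gap between the two largest eigenvalues, up to $O(1/N)$. We also compute the distance before healing. After a quench below $T_c$, an initial damage $D_0$ first relaxes to $(1-T)^2D_0$. At later times, still small compared with $N$, it equals $1-T$ with probability $\frac2\pi\arcsin\sqrt{(1-T)D_0}$ and vanishes otherwise.

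## 1 Introduction

In a damage spreading experiment two copies of a system receive the same noise, and one asks whether they forget the difference between their initial states (Kauffman 1969, Derrida 1989). Stariolo (1997) posed this question for the spherical SK model, using the $N=\infty$ solution of Cugliandolo and Dean (1995). He computed the long-time distance for several families of initial conditions, some analytically and some numerically. He found a transition at $T_c=1$, below which the distance can stay positive and depends on the initial conditions.

Heerema and Ritort (1998, 1999) extended the study to $p$-spin models, again at $N=\infty$. They argued heuristically that a finite system should always heal, because the noise eventually brings both replicas into one well. This argument does not control the separation of the replicas near saddles, which they visit infinitely often. They also remarked that the replicas may select opposite pure states with a probability depending on the initial damage.

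In probability theory healing is called synchronization by noise. On a compact manifold it follows from a negative Lyapunov exponent and a controllability condition (Baxendale 1991). For gradient systems, contraction can be deduced from the Gibbs average of the least Hessian eigenvalue (Flandoli, Gess and Scheutzow 2017; Assaraf, Jourdain, Lelièvre and Roux 2018). The difficulty lies in the sign of that average. Flandoli et al. obtain a negative exponent for weak noise with nondegenerate minima, and for radially symmetric potentials. Isotropic flows on spheres are treated by Cranston, Gess and Scheutzow (2016), and a quadratic form that is itself white noise by Engel and Shalova (2026). None of these cases covers a fixed anisotropic matrix at arbitrary temperature.

Finite-size effects for one replica, including the time scale $N^{2/3}$, were studied by Fyodorov, Perret and Schehr (2015) and by Barbier, Pimenta, Cugliandolo and Stariolo (2021). The role of the spectral edge in the equilibrium overlap was analysed by Landon and Sosoe (2019).

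Our main result is that the Hessian average has the right sign for every matrix, size and temperature, so that damage always heals (Theorem 1). We then find the healing rate for SK couplings (Theorem 2) and the distance at earlier times (Theorem 3).

## 2 The Model

Let $H=-\frac12\sigma\cdot J\sigma$ with $|\sigma|^2=N\ge2$, where $J$ is real symmetric with eigenvalues $\mu_1\ge\dots\ge\mu_N$. We work in its eigenbasis and set

$$\Delta_i=\mu_1-\mu_i,\qquad K=\mathrm{diag}(\Delta_i),\qquad s^2=2T/N .$$

For two replicas $\sigma,\tau$ put $x=\sigma/\sqrt N$ and $y=\tau/\sqrt N$. With the constraint imposed exactly, the Langevin equation in Itô form is

$$dx=\Big[-Kx+(x\cdot Kx)x-\tfrac{N-1}2s^2x\Big]dt+s\,[dW-(x\cdot dW)x]. \tag{1}$$

The replica $y$ obeys (1) with the same Brownian motion $W$. Their distance is

$$D(t)=\tfrac12(1-x\cdot y)=\tfrac14|x-y|^2 .$$

Each replica is ergodic for the Gibbs measure, whose density is proportional to $e^{-x\cdot Kx/s^2}$. Gibbs averages are written $\langle\cdot\rangle$.

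Itô's formula shows that $x=X/|X|$, where

$$dX=-KX\,dt+s|X|\,dW,\qquad X(0)=x(0). \tag{2}$$

This is a finite-$N$ form of the Cugliandolo–Dean solution. We define $Y$ from $y$ in the same way. Since $d\log|X|=[\frac{N-2}2s^2-x\cdot Kx]dt+s\,x\cdot dW$, almost surely

$$\frac1t\log|X|\to z:=\tfrac{N-2}2s^2-\langle x\cdot Kx\rangle. \tag{3}$$

For $x\ne y$ let $v=(x-y)/|x-y|$ and $p=(x+y)/2$, so that $v\perp p$. Subtracting the two copies of (1) gives

$$d\log|x-y|=\Big[\tfrac12(x\cdot Kx+y\cdot Ky)-v\cdot Kv-\tfrac{N-1}2s^2\Big]dt-s\,p\cdot dW, \tag{4}$$

$$dv=\Big[-Kv+(v\cdot Kv)v+2(p\cdot Kv)p-\tfrac12s^2|p|^2v\Big]dt-s(v\cdot dW)\,p. \tag{5}$$

The coefficients of (4) are bounded, so distinct replicas never meet at a finite time.

We need one equilibrium identity. Let $B$ be a positive diagonal matrix and $G=x\cdot Bx$. The tangent field $Bx/G-x$ has divergence $\mathrm{Tr}B/G-2\,x\cdot B^2x/G^2-(N-2)$. Integrating by parts against the Gibbs measure gives

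$$z=\Big\langle\frac{s^2}2\Big(\frac{\mathrm{Tr}B}G-\frac{2\,x\cdot B^2x}{G^2}\Big)-\frac{x\cdot BKx}G\Big\rangle. \tag{6}$$

Theorem 1 makes no assumption on $J$. For large $N$ we use the following conditions.

- **(H1)** The eigenvalue distribution tends to the semicircle law $\rho_{sc}$ on $[-2,2]$, with $\mu_1\to2$ and $\mu_N\to-2$.
- **(H2)** $N^{-1}\sum_{i\ge2}\Delta_i^{-1}\to1$ and $N^{-1}\sum_{i\ge2}\Delta_i^{-2}\le N^{0.35}$.
- **(H3)** $\Delta_3\le N^{-0.65}$ and $\Delta_3-\Delta_2\ge N^{-0.68}$.

For the Gaussian orthogonal ensemble (GOE), the limits hold in probability and the inequalities hold with probability tending to one. This follows from two known results.

- The variables $N^{2/3}(\mu_i-2)$, $i\le3$, converge jointly to the almost surely distinct top points of the Airy$_1$ process (Ramírez, Rider and Virág 2011).
- For any $\eta>0$, with probability tending to one, every $\mu_i$ lies within $N^{-2/3+\eta}$ of the corresponding quantile of $\rho_{sc}$ (Erdős, Yau and Yin 2012).

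The first gives (H3), and also $\Delta_i\ge N^{-2/3-\eta}$ for $i\ge2$. The second gives (H1), and also $\Delta_i\ge c(i/N)^{2/3}$ for $i\ge N^{2\eta}$. With $\eta=10^{-3}$ these bounds yield (H2), because $\int(2-\mu)^{-1}d\rho_{sc}=1$.

## 3 Results

### 3.1 Arbitrary Couplings

**Theorem 1.** *For every symmetric $J$, every $N\ge2$, every $T>0$ and all $x(0)\ne y(0)$, almost surely*

$$\limsup_{t\to\infty}\frac1t\log|x(t)-y(t)|\le-\frac TN .$$

Equality holds for $N=2$ and $J=0$. Section 3.2.1 shows that for any $N\ge4$ the constant cannot be improved by more than a factor of four.

#### 3.1.1 An equilibrium inequality

Let $\varepsilon(x)=\min\{v\cdot Kv:\ |v|=1,\ v\perp x\}$.

**Lemma.** *For every $J$, $N$ and $T$, we have $z+\langle\varepsilon\rangle\ge0$.*

Equivalently, the least eigenvalue of the Bakry–Émery tensor $\mathrm{Ric}+\mathrm{Hess}(H/T)$ has nonnegative Gibbs average. Pointwise this eigenvalue can be very negative.

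*Proof.* By continuity we may assume $\Delta_2>0$.

*Step 1: a rational lower bound.* Take $B=\mathrm{diag}(b_i)$ with $b_1=1$ and $b_i=\Delta_2/\Delta_i\le1$ for $i\ge2$. A unit vector $v\perp x$ satisfies

$$v_1^2x_1^2=\Big(\sum_{i\ge2}v_ix_i\Big)^2\le(v\cdot Kv)\sum_{i\ge2}\frac{x_i^2}{\Delta_i},\qquad 1-v_1^2\le\frac{v\cdot Kv}{\Delta_2}. \tag{7}$$

Adding $x_1^2$ times the second inequality to the first gives $\varepsilon\ge\Delta_2x_1^2/G$. Set

$$r=\frac{2\Delta_2}{s^2},\quad u_i=rx_i^2,\quad m=\sum_{i\ge3}b_i,\quad R=r-m,$$

$$g=\sum_ib_iu_i,\qquad V=\frac2g\sum_ib_i(1-b_i)u_i .$$

Since $x\cdot BKx=\Delta_2(1-x_1^2)$ and $\mathrm{Tr}B=2+m$, identity (6) gives

$$\frac2{s^2}\big(z+\langle\varepsilon\rangle\big)\ge r\Big\langle\frac{2u_1-R+V}g\Big\rangle. \tag{8}$$

For $N=2$ the right side is $r\langle x_1^2-x_2^2\rangle\ge0$. From now on $N\ge3$.

*Step 2: reduction to curves.* Write $u_1=\rho\cos^2\phi$ and $u_2=\rho\sin^2\phi$, where $\rho=r-\sum_{i\ge3}u_i$. In the variables $(\phi,u_3,\dots,u_N)$ the Gibbs density is proportional to

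$$e^{-\frac\rho2\sin^2\phi}\prod_{i\ge3}u_i^{-1/2}e^{-u_i/2b_i}.$$

Each point $(u_3,\dots,u_N)$ lies on exactly one curve $u_i(\theta)=u_i(0)e^{-b_i\theta}$, $\theta\ge0$, starting on the face $\rho=0$. Along such a curve,

$$\dot\rho=U:=\sum_{i\ge3}b_iu_i,\qquad g=\rho+U,\qquad \dot g=\sum_{i\ge3}b_i(1-b_i)u_i,\qquad V=2\dot g/g .$$

Thus $\rho$ increases concavely from $0$ to $r$, and $U$ decreases to $0$. Also $g$ is nondecreasing and $\dot g\ge0$ is nonincreasing, so $V\ge0$ is nonincreasing.

This flow contracts volume at the constant rate $m$. Conditionally on the curve, the density of $(\theta,\phi)$ is therefore proportional to $q(\theta)e^{-\frac\rho2\sin^2\phi}$, where

$$q(\theta)=\exp\Big(\frac12\int_0^\theta(R-\rho)\,d\theta'\Big).$$

Define

$$A(\rho)=\int_0^{\pi/2}e^{-\frac\rho2\sin^2\phi}d\phi,\qquad A_1(\rho)=\int_0^{\pi/2}\cos^2\phi\;e^{-\frac\rho2\sin^2\phi}d\phi .$$

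By (8), it suffices to prove that on every curve

$$F(R):=\int_0^\infty\frac qg\big[2\rho A_1-(R-V)A\big]d\theta>0. \tag{9}$$

We fix the curve and treat $R$ as a free parameter in $(-\infty,r)$. In this range $q$ decays exponentially, so $F$ is smooth. Clearly $F(R)>0$ for $R\le0$.

*Step 3: $F(R)\le0$ implies $F'(R)>0$.* Put $w=A-A_1=-2A'$ and $n=\rho(2A_1-A)$. Integrating the $\phi$-derivative of $\sin\phi\cos\phi\,e^{-\frac\rho2\sin^2\phi}$ over $[0,\pi/2]$ gives $(2\rho A_1)'=A$. Hence $n'=\rho w/2$. So $n$ increases from $0$, while $A$ and $w$ are positive and decreasing.

Along the curve,

$$\frac d{d\theta}\frac{2Aq}g=\frac qg\big[(R-V)A-\rho A-wU\big],\qquad \frac d{d\theta}\frac{2nq}g=\frac qg\big[(R-V)n-\rho(n-wU)\big].$$

Integrating these two identities gives

$$F(R)=\frac{2A(0)}{g(0)}+\int_0^\infty\frac qg(n-wU)\,d\theta, \tag{10}$$

$$\int_0^\infty\frac qg\,\rho\,(n-wU)\,d\theta=\int_0^\infty\frac qg\,n\,(R-V)\,d\theta. \tag{11}$$

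The function $n-wU$ increases along the curve from a negative to a positive value. Let $\theta_*$ be its zero and $\rho_*=\rho(\theta_*)$. By concavity $\theta/\rho$ is increasing, so

$$\theta\,(n-wU)\ge\frac{\theta_*}{\rho_*}\,\rho\,(n-wU)\quad\text{for all }\theta .$$

In (10) only $q$ depends on $R$, and $\partial_Rq=\theta q/2$. Using (11), we obtain

$$F'(R)\ge\frac{\theta_*}{2\rho_*}\int_0^\infty\frac{Aq}g\cdot\frac nA\,(R-V)\,d\theta. \tag{12}$$

Suppose $F(R)\le0$. By (9), $R-V$ has positive mean under the weight $Aq/g$. Both $R-V$ and $n/A$ are nondecreasing in $\theta$, and $n/A$ is positive. Chebyshev's association inequality then makes the integral in (12) positive.

If $F$ had a zero in $(0,r)$, its first zero would satisfy $F'\le0$, contradicting Step 3. This proves (9). ∎

#### 3.1.2 Proof of Theorem 1

What remains is the argument of Baxendale (1991), which we give directly. Constants here may depend on $J$, $N$ and $T$. Put

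$$h(x)=x\cdot Kx-\varepsilon(x)-\tfrac{N-1}2s^2 .$$

The Lemma gives $\langle h\rangle\le-s^2/2=-T/N$. The vector $v$ lies within $|x-y|$ of a unit vector orthogonal to $x$. So the drift in (4) is at most $h(x)+C|x-y|$.

Let $L$ be the generator of (1). Since $h$ is Lipschitz, the equation $L\chi=\langle h\rangle-h$ has a $C^2$ solution. The process $\Phi=\log|x-y|+\chi(x)$ then satisfies

$$d\Phi\le\big(\langle h\rangle+C|x-y|\big)dt+dM, \tag{13}$$

where $M$ is a martingale whose quadratic variation grows at a bounded rate.

Choose $r_1>0$ with $Cr_1\le|\langle h\rangle|/2$. For small $\lambda>0$, the process $e^{\lambda\Phi}$ is a supermartingale until $|x-y|$ reaches $r_1$. Hence there is $r_0>0$ such that a pair starting within distance $r_0$ never reaches $r_1$, with probability at least $1/2$. On that event (13) forces $|x-y|\to0$.

For an arbitrary pair, choose a unit vector $e$ with $e\cdot x\ge0$ and $e\cdot y\ge0$. Replacing the noise by a strong constant force along $e$ brings both replicas within $r_0/4$ of $e$ in unit time. By the support theorem (Stroock and Varadhan 1972), $P(|x(1)-y(1)|<r_0)>0$. This probability is lower semicontinuous in the initial pair, so it has a positive minimum.

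The probability of $|x-y|\to0$ is therefore bounded below, uniformly in the initial pair. By the Markov property and Lévy's zero–one law it equals one. Dividing the integrated form of (13) by $t$ completes the proof. ∎

### 3.2 SK Couplings: the Healing Rate

A *healing rate* is any limit point $\gamma$ of $-t^{-1}\log|x-y|$ as $t\to\infty$.

**Theorem 2.** *Fix $T>0$ and assume* (H1)–(H3). *For all $x(0)\neq y(0)$, almost surely every healing rate satisfies*

$$\gamma=\frac{(T-1)^2}T+o(1)\quad\text{if }T\ge1,\qquad\qquad\gamma=\mu_1-\mu_2+O(1/N)\quad\text{if }T<1 .$$

*The errors are uniform in the initial conditions. For the GOE and $T<1$, $N^{2/3}\gamma$ converges in law to the top gap of the Airy$_1$ process.*

Take a sequence of times defining $\gamma$, and a subsequence along which the occupation measure of $(x,v)$ converges. Denote averages under the limit measure by a bar. The $x$-marginal of this measure is the Gibbs measure.

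By Theorem 1, $p-x\to0$. So $v\perp x$ under the limit measure, and $\overline{Lf}=0$ for every smooth $f(x,v)$. Here $L$ is now the generator of (1) and (5) with $p=x$. Equation (4) gives

$$\gamma=z+\tfrac12s^2+\overline{v\cdot Kv}. \tag{14}$$

#### 3.2.1 High temperature

We first prove a bound valid for every $J$ and $T$:

$$z\le\gamma\le\frac j{j-2}\,z+2\Delta_j\qquad(4\le j\le N). \tag{15}$$

The lower bound is immediate from (14).

For the upper bound, let $\Pi$ project on the first $j$ modes. Put $f=\Pi(y-x)$ and $\omega=\Pi X\wedge\Pi Y=|X||Y|\,\Pi x\wedge f$. By (2),

$$d\omega=-(K\Pi X\wedge\Pi Y+\Pi X\wedge K\Pi Y)\,dt+s|X||Y|\;\Pi\,dW\wedge f .$$

Almost surely $\omega\neq0$ at some rational time. Otherwise its quadratic variation would vanish, forcing $f\equiv0$. The quadratic variation of $f$ has rate $s^2(|p|^2|f|^2+|x-y|^2|\Pi p|^2)$. So $\Pi p\equiv0$ and $\Pi x\equiv0$, contradicting ergodicity.

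From such a time on, Itô's formula gives

$$d\log|\omega|\ge\Big[-2\Delta_j+\tfrac{j-3}2\vartheta\Big]dt+dM,\qquad \frac{d[M]}{dt}=\vartheta:=\frac{s^2|f|^2}{|\Pi x\wedge f|^2}\ge\frac{s^2}{|\Pi x|^2}.$$

The process $M+\frac12[M]$ is almost surely bounded below, because $e^{-M-[M]/2}$ is a positive supermartingale. Hence $\omega$ does not vanish again. Using $|\omega|\le|X||Y||x-y|$ and (3), we find

$$2z-\gamma\ge-2\Delta_j+\tfrac{j-4}2s^2\langle|\Pi x|^{-2}\rangle .$$

Now let $B\to\Pi$ in (6). Dominated convergence applies because $|\Pi x|^{-2}$ is integrable, and gives $z\le\frac{j-2}2s^2\langle|\Pi x|^{-2}\rangle$. The last two inequalities prove (15).

Under (H1), the limit of $N^{-1}\log\int e^{-\beta H}d\sigma$, with $d\sigma$ the uniform probability measure, equals $\beta^2/4$ for $\beta\le1$ and is differentiable at $\beta=1$ (Kosterlitz, Thouless and Jones 1976; Guionnet and Maïda 2005). By convexity, $\langle x\cdot Jx\rangle\to1/T$ for $T\ge1$. Therefore $z\to T+1/T-2$. Taking $j=\lfloor\sqrt N\rfloor$ in (15), so that $\Delta_j\to0$, proves Theorem 2 for $T\ge1$.

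The bound (15) also shows that Theorem 1 has the right order. Take $\Delta_4=0$ and send the remaining gaps to infinity. Then $z\to s^2$, so $\gamma\le4T/N+o(1)$.

#### 3.2.2 Low temperature

Let $T<1$. Constants now depend only on $T$. Define

$$c_0=\frac{1-T}2,\qquad S=\sum_{i\ge2}\frac{x_i^2}{\Delta_i},\qquad\mathcal G=\{x_1^2\ge c_0,\ S\le N^{1/2}\}.$$

*Step 1: $\mathcal G^c$ has Gibbs probability at most $e^{-N^{0.1}}$.* Put $\Sigma=\sum_{i\ge2}x_i^2$. The Gibbs law of $(x_2,\dots,x_N)$ is that of independent centred Gaussians with variances $T/N\Delta_i$, reweighted by $(1-\Sigma)_+^{-1/2}$.

Under the Gaussian law, (H2) gives $E\Sigma\to T$, $\mathrm{Var}\,\Sigma\le2N^{-0.65}$ and $ES\le N^{0.35}$. Chernoff's bound for weighted sums of squared Gaussians then yields

$$P(\Sigma>1-c_0)\le e^{-N^{0.2}},\qquad P(S>N^{1/2})\le2e^{-N^{0.15}/4}.$$

The density of $x_2^2+x_3^2$, and hence that of $\Sigma$, is at most $CN$. So $E(1-\Sigma)_+^{-3/4}\le CN$. Also $E(1-\Sigma)_+^{-1/2}\ge1/2$. Hölder's inequality gives the claim.

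Now apply $\langle Lf\rangle=0$ to a smooth $f(x_1)$ that equals $\log|x_1|$ for $x_1^2\ge c_0$. On $\mathcal G$ we have $Lf=x\cdot Kx-\frac{N-2}2s^2+O(s^2)$, and elsewhere $Lf$ is bounded. Hence

$$z=O(1/N). \tag{16}$$

*Step 2: the component of the damage along the second mode.* Put $\zeta=x_2/x_1=X_2/X_1$ and $\xi=v_2-\zeta v_1$. In this combination the terms of (5) directed along $p=x$ cancel. From (2) and (5),

$$d\xi=\Big[\big(v\cdot Kv-\Delta_2+\tfrac12s^2\big)\xi-\frac{s^2\zeta v_1}{x_1^2}\Big]dt-\frac{sv_1}{x_1}(dW_2-\zeta\,dW_1). \tag{17}$$

On $\mathcal G$ the noise variance $\alpha^2=s^2v_1^2(1+\zeta^2)/x_1^2$ lies between $s^2v_1^2$ and $Cs^2$.

For a smooth function $f$, multiply $f(\xi)$ by a cutoff in $x_1$ that equals one for $x_1^2\ge c_0$ and zero for $x_1^2\le c_0/2$. The identity $\overline{L(\cdot)}=0$ and Step 1 give

$$\big|\overline{1_{\mathcal G}\,Lf(\xi)}\big|\le C\|f\|_{C^2}\,e^{-N^{0.1}}, \tag{18}$$

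where the norm is taken over a fixed bounded interval.

Next we show that

$$v\cdot Kv-\Delta_2\ge\tfrac13N^{-0.68}\qquad\text{on }\mathcal G\cap\{\xi^2\le\tfrac12\}. \tag{19}$$

By (H3) we may assume $v\cdot Kv\le\Delta_3$. Then (7) gives $v_1^2\le S\Delta_3/c_0\le CN^{-0.15}$, so $v_2^2\le0.6$ for large $N$. Therefore

$$v\cdot Kv\ge\Delta_2+(\Delta_3-\Delta_2)(1-v_2^2)-\Delta_3v_1^2\ge\Delta_2+0.4N^{-0.68}-CN^{-0.8},$$

which proves (19).

*Step 3: $\xi$ is rarely small.* Take $f=-e^{-\kappa\xi^2}$ with $\kappa=N^{0.05}$. We have $|2\xi s^2\zeta v_1/x_1^2|\le\alpha^2/2+2s^2\xi^2/x_1^2$. So on $\mathcal G$, equation (17) gives

$$Lf\ge\kappa e^{-\kappa\xi^2}\Big[2\xi^2\big(v\cdot Kv-\Delta_2-C\kappa s^2\big)+\tfrac12\alpha^2\Big].$$

Where $\xi^2\le1/2$, the bracket is at least $s^2v_1^2/2$ by (19). Where $\xi^2>1/2$, we have $Lf\ge-C\kappa e^{-\kappa/2}$. Then (18) implies

$$\overline{v_1^2\,1_{\mathcal G}\,1_{\{\xi^2\le1/4\}}}\le CNe^{-\kappa/4}. \tag{20}$$

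By (5), $v_1$ has bounded drift and noise variance $s^2x_1^2$. Apply $\overline{Lf}=0$ to the convex function $f=\sqrt{v_1^2+\delta^2}$, which has $|f'|\le1$ and $f''\ge1/(3\delta)$ on $[-\delta,\delta]$. This shows that $\mathcal G\cap\{|v_1|\le\delta\}$ has measure at most $CN\delta$. Taking $\delta=N^{-2}$ and using (20), we see that $\mathcal G\cap\{\xi^2\le1/4\}$ has measure $O(1/N)$.

*Step 4: conclusion.* Use (18) with a smooth $f$ equal to $\log|\xi|$ for $|\xi|\ge1/2$. On $\mathcal G\cap\{|\xi|\ge1/2\}$ we have $Lf=v\cdot Kv-\Delta_2+O(s^2)$. On the rest of $\mathcal G$, $Lf$ is bounded. Hence $\overline{v\cdot Kv}=\Delta_2+O(1/N)$. Together with (14) and (16), this proves Theorem 2. ∎

### 3.3 SK Couplings: the Distance before Healing

Let $0<T<1$ and

$$k(t)=\int e^{-2(2-\mu)t}d\rho_{sc}(\mu).$$

Then $k(t)\sim Ct^{-3/2}$ and $\int_0^\infty k=1/2$.

Suppose that $x(0)\cdot e^{-2tK}y(0)\to a_{xy}(t)$ for each $t$ as $N\to\infty$, and similarly for $a_{xx}$ and $a_{yy}$. Call the initial conditions *regular* if the three ratios $a/k$ have finite limits $\ell_{xx},\ell_{xy},\ell_{yy}$ as $t\to\infty$. This includes all the families of Stariolo (1997) except a macroscopic projection on the top eigenvector. Let $\Gamma_x$ solve

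$$\Gamma_x=a_{xx}+2T\,k*\Gamma_x,$$

and define $\Gamma_y$ similarly.

**Theorem 3.** *(a) Assume* (H1) *and regular initial conditions. Then, with the inner limit in probability,*

$$D_\infty:=\lim_{t\to\infty}\lim_{N\to\infty}D(t)=\frac{(1-T)(1-\varrho)}2,$$

$$\varrho=\frac{\ell_{xy}+2T\int_0^\infty\sqrt{\Gamma_x\Gamma_y}}{\big(\ell_{xx}+2T\int_0^\infty\Gamma_x\big)^{1/2}\big(\ell_{yy}+2T\int_0^\infty\Gamma_y\big)^{1/2}} .$$

*(b) Let $J$ be GOE, and let the initial pair be independent of $J$ with distance $D_0$. Then $D_\infty=(1-T)^2D_0$. If $N^{0.7}\le t_N=o(N)$, then $D(t_N)$ converges in law to a variable taking only the values $0$ and $1-T$, and*

$$P(D=1-T)=\frac2\pi\arcsin\sqrt{(1-T)D_0}\,.$$

#### 3.3.1 Times of order one

Put $k_N(t)=N^{-1}\mathrm{Tr}\,e^{-2tK}$. Itô's formula for $t'\mapsto X(t')\cdot e^{-2(t-t')K}Y(t')$ gives

$$X(t)\cdot Y(t)=x(0)\cdot e^{-2tK}y(0)+2T\,\big(k_N*|X||Y|\big)(t)+M. \tag{21}$$

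Here $EM=0$ and $EM^2\le4s^2\int_0^tE|X|^2|Y|^2$. By (2), $E|X|^4\le e^{Ct}$, so $EM^2=O(1/N)$ at fixed $t$.

Taking $Y=X$ and applying Gronwall's lemma gives $|X|^2\to\Gamma_x$ in $L^2$, and likewise for $Y$. Thus $x\cdot y$ tends to

$$Q=\frac{a_{xy}+2T\,k*\sqrt{\Gamma_x\Gamma_y}}{\sqrt{\Gamma_x\Gamma_y}} .$$

These are the equations used by Stariolo (1997). The one-replica limit was first proved, for a soft constraint, by Ben Arous, Dembo and Guionnet (2001).

To find the long-time limit we use the standard splitting for renewal equations with power-law tails. If $f/k\to\ell$, then cutting the convolution at $t/2$ and using dominated convergence gives

$$\frac{k*f}k\to\int_0^\infty f+\frac\ell2. \tag{22}$$

We have $\int\Gamma_x=(1-T)^{-1}\int a_{xx}<\infty$. The same splitting gives

$$\frac{\Gamma_x(t)}{k(t)}\le C+(T+o(1))\sup_{t'\le t}\frac{\Gamma_x(t')}{k(t')},$$

so $\Gamma_x/k$ is bounded. Applying (22) with upper and lower limits in place of $\ell$, we obtain

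$$\frac{\Gamma_x}k\to\frac{\ell_{xx}+2T\int\Gamma_x}{1-T}>0,$$

and similarly for $\Gamma_y$. Now (22) with $f=\sqrt{\Gamma_x\Gamma_y}$ gives $Q\to T+(1-T)\varrho$. This proves (a).

In the setting of (b), the initial pair is uniformly rotated in the eigenbasis. Hence $a_{xx}=a_{yy}=k$ and $a_{xy}=(1-2D_0)k$. The common function $\Gamma=\Gamma_x=\Gamma_y$ satisfies $2T\int\Gamma=T/(1-T)$. So $\varrho=1-2(1-T)D_0$ and $D_\infty=(1-T)^2D_0$. The case $D_0=1$ is Stariolo's result for opposite uniform initial conditions.

Part (a) also settles his nearly identical initial conditions. There $x$ is uniform over the modes, and $y$ is obtained by deleting the modes above $2-\epsilon$ and normalizing. In this case $\ell_{xx}=1$ and $\ell_{xy}=\ell_{yy}=0$.

The Cauchy–Schwarz inequality gives $\varrho<\sqrt T$, because $\Gamma_y$ is not proportional to $\Gamma_x$. As $\epsilon\to0$, we have $a_{yy}\to k$ and hence $\Gamma_y\to\Gamma_x$ in $L^1$, so $\varrho\to\sqrt T$. The distance therefore depends on $\epsilon$, although the original numerical solution suggested otherwise. Its limit as $\epsilon\to0$ is $(1-T)(1-\sqrt T)/2$.

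#### 3.3.2 Selection of the pure state

Condition on the eigenvalues and assume (H1) and (H2). Expectations now run over the eigenvectors and the noise.

By (21), $\Gamma_N=E|X|^2$ solves $\Gamma_N=k_N+2Tk_N*\Gamma_N$. By (H2) and $t_N=o(N)$, we have $\int_0^{t_N}k_N\le1/2+o(1)$. So $\int_0^{t_N}\Gamma_N\le\int_0^\infty\Gamma+o(1)$. Since $\Gamma_N\to\Gamma$ on bounded intervals, for each fixed $t_0$

$$\int_{t_0}^{t_N}\Gamma_N\le\delta(t_0)+o(1),\qquad\delta(t_0):=\int_{t_0}^\infty\Gamma. \tag{23}$$

Put $m_x=X_1(t_0)$ and $m_y=Y_1(t_0)$. By (2),

$$\sqrt N\,m_x=\sqrt N\,x_1(0)+\sqrt{2T}\int_0^{t_0}|X|\,dW_1 .$$

Hence $Em_x^2\le C/N$. The pair $\sqrt N(m_x,m_y)$ converges to a centred Gaussian pair with

$$\text{variance }1+2T\!\int_0^{t_0}\!\Gamma,\qquad\text{covariance }1-2D_0+2T\!\int_0^{t_0}\!\Gamma .$$

As $t_0\to\infty$, its correlation tends to $\varrho=1-2(1-T)D_0$.

We now show that the signs of $m_x$ and $m_y$ determine $D(t_N)$. For $t\ge t_0$ and $i\ge2$, let

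$$dZ_i=-\Delta_iZ_i\,dt+s(1-T)^{-1/2}dW_i,$$

started independently from its stationary law. Then $Z$ is independent of $m_x$. By (H2), $|Z|^2\to T/(1-T)$ in $L^2$, uniformly in $t$.

Define $\tilde X=(m_x,|m_x|Z)$ and $\varphi(t)=E|X-\tilde X|^2$. For any fixed $\eta>0$,

$$E\big(|X|-|m_x|(1-T)^{-1/2}\big)^2\le(1+\eta)\varphi+o(1/N).$$

Apply the Itô isometry to each mode, using (23) for the first. For $t_0\le t\le t_N$ this gives

$$\varphi(t)\le C_{t_0}e^{-2\Delta_2(t-t_0)}+\frac{2T\delta(t_0)+o(1)}N+2T(1+\eta)\int_{t_0}^tk_N^\perp(t-t')\varphi(t')\,dt',$$

where $k_N^\perp=k_N-1/N$.

By (H2), $\int_0^\infty e^{\eta\Delta_2t}k_N^\perp\,dt\le(1+o(1))/(2-\eta)$. Choose $\eta$ so small that $2T(1+\eta)/(2-\eta)<1$. Iterating the inequality for $\varphi$ then gives

$$\varphi(t_N)\le C_{t_0}e^{-\eta\Delta_2(t_N-t_0)}+\frac{C\delta(t_0)+o(1)}N,$$

with $C$ independent of $t_0$. Condition (H2) implies $\Delta_2\ge N^{-0.675}$, so the first term is $o(1/N)$.

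Let $N\to\infty$ and then $t_0\to\infty$. We find $|X-\tilde X|/|m_x|\to0$ in probability at time $t_N$. The same holds for $Y$, with the same process $Z$. Consequently, up to errors vanishing in probability,

$$x(t_N)=\sqrt{1-T}\,(\mathrm{sign}\,m_x,\,Z),\qquad y(t_N)=\sqrt{1-T}\,(\mathrm{sign}\,m_y,\,Z).$$

The distance is thus $1-T$ if the signs differ and $0$ otherwise. Two centred Gaussians with correlation $\varrho$ have opposite signs with probability

$$\frac1\pi\arccos\varrho=\frac2\pi\arcsin\sqrt{(1-T)D_0}\,.$$

This proves (b). ∎

## 4 Conclusions

The persistence of damage in the spherical SK model comes from taking $N\to\infty$ before $t\to\infty$. Every finite sample heals at every positive temperature, whatever the couplings. The static transition is still visible in the healing rate. Above $T_c$ the rate is of order one and vanishes quadratically as $T\downarrow1$. Below $T_c$ it is of order $N^{-2/3}$, fluctuates from sample to sample, and is independent of temperature to leading order.

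After a quench below $T_c$, the distance passes through three regimes. It first settles at $(1-T)^2D_0$. It then becomes $0$ or $1-T$, according to the pure states selected by the two replicas. Finally it decays to zero. In the second regime its mean is proportional to $\sqrt{D_0}$ for small $D_0$, so a small damage is amplified on average before it disappears.

Two quantities are not determined here. One is the time needed by replicas in opposite pure states to merge, which we expect to be activated. The other is the precise order of the healing rate at $T=1$, where our bounds give only $1/N\le\gamma=o(1)$.
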